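\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}
\newcommand{\G}{\Gamma}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{The classification of sesqui-regular graphs with smallest eigenvalue at least $-3$ and large valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all connected sesqui-regular graphs with parameters $(n,k,c)$, where $c\geq3$, that have smallest eigenvalue at least $-3$ and sufficiently large valency. Unless the complement has valency at most two, $c$ is $4$, $6$, $8$ or $9$, and the graph lies in one of nine explicit families. A classification was previously known for $c\geq9$. The method also extends Neumaier's theorem on strongly regular graphs to amply regular graphs with any fixed smallest eigenvalue. If $c\geq3$ and the valency is large, such a graph is a complete multipartite, Steiner, Johnson or Grassmann graph, or any two vertices at distance two lie in a geodetically closed Latin square graph.
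\end{abstract}

\section{Introduction}

Graphs are finite and simple, apart from the ultraproducts used in the proofs. We write $A(\G)$ for the adjacency matrix of a graph $\G$ and $\lmin(\G)$ for its smallest eigenvalue. A non-complete $k$-regular graph of order $n$ is called \emph{sesqui-regular with parameters $(n,k,c)$} when any two vertices at distance two have exactly $c$ common neighbors. It is \emph{amply regular} when the number of common neighbors of two adjacent vertices is constant as well. In diameter two these are the \emph{co-edge-regular} and the \emph{strongly regular} graphs, respectively.

The \emph{block graph} of a design has the blocks as vertices, two blocks being adjacent when they meet. The block graph of a Steiner system $S(2,m,v)$ is a \emph{Steiner graph} and has $c=m^2$. The block graph of a transversal design with $m$ groups of size $v$ is a \emph{Latin square graph} $LS_m(v)$ and has $c=m(m-1)$. We write $J(v,d)$ for the Johnson graph and put $T(v)=J(v,2)$. A \emph{grid} is a Cartesian product $K_a\square K_b$ with $a,b\geq2$. The \emph{$2$-clique extension} of a graph is obtained by replacing each vertex by two adjacent vertices and each edge by four edges.

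Neumaier \cite{Neumaier} proved that, with finitely many exceptions, a connected strongly regular graph with given smallest eigenvalue is a complete multipartite graph, a Steiner graph or a Latin square graph. His proof relies on eigenvalue multiplicities, which the parameters of a sesqui-regular graph do not determine. Further families do appear in the larger class, even among co-edge-regular graphs with four distinct eigenvalues \cite{GeKoolen,DamGeKoolen}. O \cite{O} has recently classified the large graphs of this last kind in which the number of common neighbors of adjacent vertices takes two values.

For arbitrary sesqui-regular graphs, Koolen, Gebremichel, Yang and Yang obtained the following dichotomy.

\begin{theorem}[{\cite[Theorem~1.5]{KGYY}}]\label{thm:KGYY}
Let $\lambda\geq2$ be an integer, and let $\G$ be a connected sesqui-regular graph with parameters $(n,k,c)$ and $\lmin(\G)\geq-\lambda$. If $k$ is large enough in terms of $\lambda$, then $c\leq\lambda^2(\lambda-1)$ or $n-k-1\leq(\lambda-1)^2/4+1$.
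\end{theorem}

The case $\lambda=3$ has been studied through integral representations, following Koolen, Yang and Yang \cite{KYY}. A graph with smallest eigenvalue in $[-3,-2)$ is \emph{$1$-integrable} if $A(\G)+3I$ is the Gram matrix of vectors with integer entries. The two parts of the next theorem are due to Yang, Gebremichel, Rehman, Yang and Koolen, and to Yang and Ding.

\begin{theorem}[{\cite{YGRYK,YangDing}}]\label{thm:known}
Let $\G$ be a connected sesqui-regular graph with parameters $(n,k,c)$, with $\lmin(\G)\in[-3,-2)$ and with $k$ large enough.
\begin{enumerate}
\item If $9\leq c\leq k-2$, then $\G$ is the block graph of a Steiner triple system.
\item If $c\geq3$, then $\G$ is $1$-integrable.
\end{enumerate}
\end{theorem}

We determine the graphs themselves in the whole range $c\geq3$. Three more families are needed.
\begin{itemize}[itemsep=1pt]
\item A \emph{one-factorization graph} is obtained from $T(v)$ and a one-factorization of $K_v$ by making each one-factor a clique. This is the case of block size two of a construction of Ge and Koolen \cite{GeKoolen}.
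\item A \emph{double clique} consists of two disjoint cliques of equal order, joined by a $2$-regular bipartite graph.
\item A \emph{bordered grid} is obtained from the $2$-clique extension of $K_v\square K_v$ by adding a clique with one vertex for each of the $2v$ rows and columns, and joining each new vertex to the $2v$ vertices of its row or column.
\end{itemize}
The bordered grid has the same parameters $(2v(v+1),4v-1,4)$ as the $2$-clique extension of $K_v\square K_{v+1}$, but it is not a clique extension. We do not know of an earlier occurrence of it.

\begin{theorem}\label{thm:main}
There is a positive integer $\kappa$ with the following property. A connected sesqui-regular graph $\G$ with parameters $(n,k,c)$, where $c\geq3$ and $k\geq\kappa$, satisfies $\lmin(\G)\geq-3$ if and only if one of the following holds.
\begin{enumerate}
\item $c\in\{k-1,k\}$, and $\G$ is $K_{2,\ldots,2}$, $K_{3,\ldots,3}$, or the complement of a disjoint union of cycles of length at least $4$.
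\item $c=9$, and $\G$ is the block graph of a Steiner triple system.
\item $c=8$, and $\G$ is a one-factorization graph or the $2$-clique extension of $T(v)$.
\item $c=6$, and $\G$ is a Latin square graph $LS_3(v)$.
\item $c=4$, and $\G$ is $T(v)$, $J(v,3)$, a double clique, a bordered grid, or the $2$-clique extension of a grid.
\end{enumerate}
\end{theorem}

In particular, the values $c=3,5,7$ occur for only boundedly many valencies, and for large valency the graphs $J(v,3)$ are the only examples of diameter greater than two. The proof does not use Theorem~\ref{thm:known}, both parts of which can be read off from the list. The condition $c\geq3$ cannot be dropped. If $H$ is any connected regular graph of girth at least five and large valency, then its line graph has $c=1$, the $2$-clique extension of its line graph has $c=2$, and both have smallest eigenvalue at least $-3$.

The central part of the proof works for any lower bound on the smallest eigenvalue. It yields the following extension of Neumaier's theorem to arbitrary diameter. An induced subgraph is \emph{geodetically closed} if it contains every shortest path between two of its vertices.

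\begin{theorem}\label{thm:amply}
For every integer $\lambda\geq2$ there is a positive integer $\kappa(\lambda)$ with the following property. Let $\G$ be a connected amply regular graph with $c\geq3$, $k\geq\kappa(\lambda)$ and $\lmin(\G)\geq-\lambda$. Then $\G$ is complete multipartite, or one of the following holds for an integer $m$ with $2\leq m\leq\lambda$.
\begin{enumerate}
\item $c=m^2$, and $\G$ is a Steiner graph, a Johnson graph $(m=2)$, or a Grassmann graph over $\mathbb F_{m-1}$.
\item $c=m(m-1)$, and any two vertices at distance two lie in a geodetically closed subgraph that is a Latin square graph $LS_m(v)$.
\end{enumerate}
\end{theorem}

Case (ii) includes the bilinear forms graphs, and we do not determine all graphs in that case. The closest earlier work concerns geometric distance-regular graphs; see Koolen and Bang \cite{KoolenBang} and Lv and Koolen \cite[Theorem~6]{LvKoolen}. Theorem~\ref{thm:amply} assumes no regularity beyond distance two. Both of our theorems are proved by compactness, so the constants are not explicit.

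The idea of the proof is to regard a vertex as the set of large cliques containing it. The common neighbors of two non-adjacent vertices are then counted by the intersections between their cliques. We show that almost every clique is nearly indistinguishable from many others. This allows the count to be applied to a vertex and itself, which forces the value of $c$ and an approximate structure. The exact structure is then recovered from sesqui-regularity.

Section~\ref{sec:prelim} introduces the large cliques and the limit objects. Section~\ref{sec:blocks} contains the structure theory common to both theorems, and Sections~\ref{sec:main} and~\ref{sec:amply} prove Theorems~\ref{thm:main} and~\ref{thm:amply}.

\section{Preliminaries}\label{sec:prelim}

By Theorem~\ref{thm:KGYY}, the essential case is that of bounded $c$. We therefore fix integers $\lambda\geq2$ and $c\geq3$, and consider connected sesqui-regular graphs $\G$ with parameters $(n,k,c)$ and $\lmin(\G)\geq-\lambda$ as $k\to\infty$.

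\subsection{Lines}

A \emph{line} is a maximal clique with at least $\log k$ vertices. For a set $\mathcal L$ of lines with vertex--line incidence matrix $N$, put
\[
 R_{\mathcal L}=A(\G)+\lambda I-NN^{\mathsf T}.
\]
The next lemma is a version of the standard arguments of Bose and Laskar and of Hoffman; compare \cite{KGLY,KYY}.

\begin{lemma}\label{lem:lines}
The following hold for large $k$.
\begin{enumerate}
\item A vertex outside a line has at most $c$ neighbors on it, and two lines share at most $c$ vertices.
\item Each vertex $x$ is on at most $\lambda$ lines, and these contain all but $o(k)$ neighbors of $x$.
\item For every $\mathcal L$, all principal submatrices of $R_{\mathcal L}$ of order at most $10$ are positive semidefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $x$ outside a line $L$ has a non-neighbor $y\in L$, and its neighbors on $L$ are common neighbors of $x$ and $y$. This gives (i). The neighbors of $x$ that are on no line with $x$ contain no clique of order $\lceil\log k\rceil$. By interlacing, they contain no coclique of order $\lambda^2+1$. The usual bound on Ramsey numbers shows that there are $(\log k)^{O(1)}$ of them.

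Choose vectors $\mathbf x$ with Gram matrix $A(\G)+\lambda I$, and let $\mathbf e_L$ be the mean of the vectors on a line $L$. By (i),
\[
 (\mathbf e_K,\mathbf e_L)=\delta_{KL}+o(1),\qquad (\mathbf x,\mathbf e_L)=1_{x\in L}+o(1).
\]
If $x$ were on $\lambda+1$ lines, subtracting their vectors from $\mathbf x$ would leave a vector of squared length $-1+o(1)$. This proves (ii). The vectors $\mathbf x-\sum_{x\in L\in\mathcal L}\mathbf e_L$ now have Gram matrix $R_{\mathcal L}$ up to an error $o(1)$ in each entry. Only finitely many integer matrices can occur as the submatrices in (iii), so (iii) follows.
\end{proof}

\subsection{Ultraproducts}

If one of our theorems failed for the given $\lambda$ and $c$, there would be counterexamples $\G_i$ with valencies $k_i\to\infty$. From now on, $\G$ denotes the ultraproduct of such a sequence along a non-principal ultrafilter. A set is \emph{internal} if it is an ultraproduct of sets $S_i$. By \L o\'s's theorem, it suffices to show that $\G$ has the asserted structure, described by internal sets. Connectedness is used in the following form: a non-empty internal set of vertices that is closed under adjacency contains all vertices.

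We use Loeb measures; see Elek and Szegedy \cite{ElekSzegedy}, whose approach to quasirandomness we follow. An internal set is given the measure $\lim|S_i|/k_i^j$, for a suitable fixed $j$. Where this is finite, it extends to a countably additive measure. We integrate only over subsets of countable unions of internal sets of finite measure, and we need the following facts.
\begin{itemize}[itemsep=1pt]
\item A measurable set of finite measure differs from an internal set by a null set.
\item Fubini's theorem holds. It is the limit form of double counting. Also, for a fixed $j$, the preimage of a null set under an internal map with bounded fibers is null.
\item The measurable sets in a product $\Omega\times\Omega$ form a larger $\sigma$-algebra than the one generated by the measurable rectangles. We call a function that is measurable for the smaller one a \emph{kernel}. If the rows of a kernel belong to $L^2(\Omega)$, then they vary measurably in a separable subspace.
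\end{itemize}
An object is \emph{typical} if it avoids a null set, which may depend on the objects chosen before it.

The \emph{length} of a line $L$ is $r(L)=\lim|L_i|/k_i$, and $L$ is \emph{long} if $r(L)>0$. By Lemma~\ref{lem:lines}, the lengths of the lines through any vertex sum to $1$.

\subsection{Johnson and Grassmann graphs}

We use two classical characterizations of finite graphs.

\begin{theorem}[{Blokhuis and Brouwer \cite{BlokhuisBrouwer}; \cite[Theorem~9.1.3]{BCN}}]\label{thm:BB}
Suppose that in a connected graph the neighborhood of every vertex is a grid, and the common neighbors of any two vertices at distance two induce a $4$-cycle. Then the graph is a Johnson graph, or a quotient of $J(2d,d)$ whose neighborhoods are $K_d\square K_d$.
\end{theorem}

\begin{theorem}[{Ray-Chaudhuri and Sprague \cite{RCS}; \cite[Theorem~9.3.9]{BCN}}]\label{thm:RCS}
Let $q\geq2$, and let the edges of a connected graph be partitioned into cliques of order at least $q^2+q+1$, each vertex being in more than $q+1$ of them. Suppose that a vertex at distance one from one of these cliques lies in exactly $q+1$ cliques meeting it. Suppose also that, for vertices $x,y$ at distance two, exactly $q+1$ of the cliques through $y$ are at distance one from $x$. Then $q$ is a prime power and the graph is a Grassmann graph over $\mathbb F_q$.
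\end{theorem}

\section{The structure of block systems}\label{sec:blocks}

It is convenient to dualize, so that cliques become points and vertices become blocks.

\begin{assumption}\label{ass:blocks}
There is an internal set of \emph{points}, and each vertex $x$ of $\G$ is internally assigned a set of at most $\lambda$ points, also denoted by $x$. Let $r(p)$ be the limit of the number of vertices containing $p$ divided by $k$, and call $p$ \emph{long} if $r(p)>0$. The following hold.
\begin{enumerate}
\item Two distinct vertices are adjacent if and only if they share a point.
\item Adjacent vertices share exactly one point, unless they are \emph{twins}, which means that they consist of the same two points. A vertex has at most one twin.
\item Every vertex contains at least two long points.
\item Either $r$ is constant and there are no twins \textup(the \emph{uniform case}\textup), or every vertex without a twin has exactly three points \textup(the \emph{triple case}\textup).
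\end{enumerate}
\end{assumption}

This assumption is in force throughout the section. Regularity gives $\sum_{p\in x}r(p)=1$ for every vertex $x$. Sets of points, and sets of vertices through a fixed point, are measured on the scale $k$. Other sets of vertices are measured on the scale $k^2$.

For distinct points $p,q$, let $M(p,q)\in\{0,1,2\}$ be the number of vertices containing both. Put $M(p,p)=0$ and $N(p)=\{q:M(p,q)>0\}$. The points of $N(p)$ are \emph{joined} to $p$, and $N(p)$ has measure at most $\lambda r(p)$. For a vertex $x$ and a point $u\notin x$, put $\alpha_x(u)=\sum_{q\in x}M(q,u)$. Two disjoint vertices $x,y$ have exactly
\begin{equation}\label{eq:basic}
 [x,y]:=\sum_{q\in x}\sum_{u\in y}M(q,u)=\sum_{u\in y}\alpha_x(u)\in\{0,c\}
\end{equation}
common neighbors. If $p\notin x$, then all but finitely many vertices through $p$ are disjoint from $x$.

\subsection{Closed sets}

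A point $u$ \emph{sees} a set $S$ if $N(u)\cap S$ has positive measure. A set $\Omega$ of points is \emph{closed} if it is a countable union of internal sets of finite measure and contains every point that sees it. If $S$ is internal of finite measure, then so is the set of points joined to at least $k/j$ points of $S$, for each positive integer $j$. Iterating, we find that $S$ lies in a closed set.

Let $S$ be a measurable subset of a closed set, and suppose that the points outside $S$ that see $S$ form a null set. Then, for \emph{every} point $u$,
\begin{equation}\label{eq:trace}
 \alpha_x(u)=\sum_{q\in x\cap S}M(q,u)\quad\text{for almost every vertex $x$ meeting $S$.}
\end{equation}
Indeed, for almost every $q\in N(u)\setminus S$, only a null set of the vertices through $q$ meet $S$.

Fix a closed set $\Omega$. Let $X$ be the set of vertices meeting $\Omega$, and write $\bar x=x\cap\Omega$. Let $t_p$ be the restriction of $M(p,\cdot)$ to $\Omega$. In $L^2(\Omega)$ we have $\|t_p\|^2\leq\lambda$ and $\alpha_x=\sum_{q\in\bar x}t_q$. By \eqref{eq:basic} and \eqref{eq:trace},
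\begin{equation}\label{eq:closed}
 \sum_{q\in\bar x}\sum_{u\in\bar y}M(q,u)\in\{0,c\}\quad\text{for almost all }(x,y)\in X^2.
\end{equation}
The first step is to show that $M$ has no quasirandom part.

\begin{lemma}\label{lem:kernel}
On $\Omega\times\Omega$, the function $M$ agrees almost everywhere with a kernel.
\end{lemma}

\begin{proof}
Let $W$ be the conditional expectation of $M$ with respect to the $\sigma$-algebra generated by rectangles, and put $E=M-W$. Then $E$ is orthogonal to every integrable kernel. Let $S\subseteq\Omega$ be internal of finite measure. For every bounded measurable function $F$,
\begin{equation}\label{eq:quasi}
 \int_S E(q,u)F(q,u')\,dq=0\quad\text{for almost all }(u,u')\in\Omega^2.
\end{equation}
To see this, integrate against any bounded function of $(u,u')$ whose support has finite measure, and fix $u'$. The factor multiplying $E(q,u)$ is then a function of $q$ times a function of $u$. Letting $S$ increase to $\Omega$, we deduce that the bounded functions
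\[
 g(p,q)=\int_\Omega M(p,v)M(v,q)\,dv,\qquad h(q,u)=\int_\Omega g(p,q)M(p,u)\,dp
\]
change only on a null set if $M$ is replaced by $W$ throughout. So we may treat them as kernels.

Fix a typical $p\in\Omega$, and let $X_p$ be the set of vertices meeting $N(p)\cap\Omega$. It has finite measure. For $y\ni p$ put $e_y(q)=\sum_{u\in\bar y\setminus\{p\}}E(q,u)$. By \eqref{eq:closed},
\[
 \int_{y\ni p}\int_{x\in X_p}\Bigl(\sum_{q\in x\cap S}e_y(q)\Bigr)\Bigl(\sum_{q'\in\bar x}\alpha_y(q')-c\Bigr)=0.
\]
Expand the product. In a term containing $E(q,u)$, parametrize $y$ by $u$, which determines its set of points. If $q'\neq q$, parametrize $x$ by $(q,q')$ and fix $q'$. The factor multiplying $E(q,u)$ is a function of $q$ times a function of $u$, so the term vanishes. The terms containing $c$ vanish for the same reason. What remains is
\[
 \int_{y\ni p}\int_S\rho(q)\,e_y(q)\,\alpha_y(q)\,dq=0,
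\]
where $\rho(q)$ is the measure of $\{x\in X_p:q\in x\}$. The difference
\[
 \alpha_y(q)-e_y(q)=M(q,p)+\sum_{u'\in\bar y\setminus\{p\}}W(q,u')
\]
is a kernel in $(q,u)$, because the points $u'$ are functions of $u$. Hence $\int_{y\ni p}\int_S\rho\,e_y^2=0$. Since $\rho(q)>0$ whenever $g(p,q)>0$, we conclude that $g(p,q)e_y(q)=0$ for almost all $(p,y,q)$ with $p\in y$.

Multiply this equation by $E(q,u)$, where $u\in\bar y\setminus\{p\}$, and integrate over $q\in S$. For $u'\neq u$, the term $\int_S g(p,q)E(q,u)E(q,u')\,dq$ vanishes almost everywhere. This follows from \eqref{eq:quasi}, because $(u,u')$ is a typical pair and the functions $g(p,\cdot)$ lie in a separable subspace of $L^2(S)$. Therefore
\[
 \int_{S^3}M(p,u)\,g(p,q)\,E(q,u)^2\,dp\,dq\,du=0.
\]
As $S$ is arbitrary, $E=0$ almost everywhere on $\{h>0\}$.

Suppose that $Y=\{W>0,\ h=0\}$ has positive measure. By the Cauchy--Schwarz inequality, so does the set of $(q,u,p,v)$ with $(q,u),(p,u),(p,v),(q,v)\in Y$. But then $h>0$ on a part of $Y$ of positive measure, which is absurd. Finally, $M=0$ almost everywhere on $\{W=0\}$. Thus $E=0$ almost everywhere.
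\end{proof}

\subsection{Comparing a vertex with itself}

By Lemma~\ref{lem:kernel}, almost all $t_p$ and $\alpha_x$ lie in a separable closed subspace $H$ of $L^2(\Omega)$. Let $\Omega^+$ be the set of points that see $\Omega$. These points are long. For $p\in\Omega^+$, define a bounded operator $B_p$ from $H$ to the square-integrable functions on $\{y:p\in y\}$ by
\[
 (B_pf)(y)=\sum_{u\in\bar y\setminus\{p\}}f(u).
\]
The mean of $B_pf$ is $\ip{t_p}{f}/r(p)$. By \eqref{eq:closed}, for almost all $(x,p)\in X\times\Omega^+$ with $\alpha_x(p)>0$, the function $B_p\alpha_x$ is constant:
\begin{equation}\label{eq:B}
 B_p\alpha_x=c-\alpha_x(p).
\end{equation}
We extend this identity to the points $p\in\bar x$. For these, put $\sigma(x,p)=\sum_{q\in\bar x\setminus\{p\}}M(p,q)$.

\begin{lemma}\label{lem:tau}
There are a function $\tau:\Omega^+\to\{0,1,2\}$ and countably many sets of positive measure, called \emph{classes}, with the following properties.
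\begin{enumerate}
\item The classes cover almost all of $\Omega^+$. On each class $Z$, the function $\tau$ is almost everywhere constant, and $M$ equals this constant almost everywhere on $Z\times Z$.
\item For almost all $(p,x)$ with $p\in\bar x$ and $|\bar x|\geq2$, we have $B_p\alpha_x=c-\sigma(x,p)-\tau(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a countable base of balls in $H$. For a ball $O$ of the base and an integer $\sigma\geq1$, let $\beta(p)$ be the measure of
\[
 \{x\ni p:\ \alpha_x\in O,\ \sigma(x,p)=\sigma\}.
\]
Consider the points $p$ with $\beta(p)>0$ and $r(p)>\sqrt\lambda\operatorname{diam}O$. Up to a null set, they can be split into countably many sets $Z$ of positive measure such that, for some $\delta>0$ depending on $Z$,
\[
 \beta(p)>2\delta\quad\text{and}\quad\|t_p-t_{p'}\|^2<\delta\qquad(p,p'\in Z).
\]
These sets, for all $O$ and $\sigma$, are the classes.

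Let $(p,p')\in Z^2$ be typical. The functions $t_p$ and $t_{p'}$ differ on a set of measure less than $\delta$, and each point lies in at most two vertices with $p$. So the vertices $x$ counted by $\beta(p)$ include a set of positive measure on which $\alpha_x(p')=\sigma+M(p,p')>0$. By \eqref{eq:B},
\begin{equation}\label{eq:ball}
 B_{p'}f=c-\sigma-M(p,p')\quad\text{for some }f\in O.
\end{equation}
As $f$ ranges over $O$, the mean of $B_{p'}f$ varies by less than $1$. Hence the integer $M(p,p')$ depends only on $p'$ and, by symmetry, is almost everywhere constant on $Z^2$. Two classes that meet in positive measure have the same constant, and this defines $\tau$.

Let $(p,x)$ be typical with $|\bar x|\geq2$, and put $\sigma=\sigma(x,p)$. Since the base is countable, $\beta(p)>0$ for every ball $O$ of the base that contains $\alpha_x$. If $O$ is small, then $p$ is a typical point of a corresponding class. This proves (i), and \eqref{eq:ball} gives $f\in O$ with $B_pf=c-\sigma-\tau(p)$. Letting $O$ shrink proves (ii).
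\end{proof}

For $p\in\bar x$ we now \emph{define} $\alpha_x(p)=\sigma(x,p)+\tau(p)$. A \emph{typical adjacent pair} consists of two typical vertices $x,y$ through a typical point $p\in\Omega^+$.

\begin{lemma}\label{lem:self}
Let $x$ be a typical vertex meeting $\Omega^+$. Then $|\bar x|\geq2$. If $(x,y)$ is a typical adjacent pair, and also if $y=x$, the numbers $\alpha_x(u)$ with $u\in\bar y$ are positive and satisfy
\begin{equation}\label{eq:self}
 \sum_{u\in\bar y}\alpha_x(u)=c,\qquad \ip{t_u}{\alpha_x}=r(u)\bigl(c-\alpha_x(u)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $|\bar x|\geq2$, and let $x,y$ be typical through $p$. Lemma~\ref{lem:tau}(ii) gives the first equation, and taking means gives the second for $u=p$. For $u\in\bar y\setminus\{p\}$, the pair $(x,u)$ is typical and $\alpha_x(u)\geq M(p,u)>0$, so the second equation follows from \eqref{eq:B}.

For $y=x$, the second equation again follows from Lemma~\ref{lem:tau}(ii). In view of the second equation, the first reads
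\[
 \sum_{u\in\bar y}\bigl(c-\ip{t_u/r(u)}{\alpha_x}\bigr)=c.
\]
This is a closed condition on the tuple $(t_u/r(u))_{u\in\bar y}$, which lies in a separable metric space. It holds for almost all $y\ni p$, and hence on the support of the distribution of that tuple. The tuple of a typical $x\ni p$ lies in this support, so the condition holds for $y=x$.

In particular, $\alpha_x(p)<c$. The first equation then shows that almost every $y\ni p$ has $|\bar y|\geq2$. Since every $p\in\Omega^+$ lies in a set of positive measure of vertices $x$ with $|\bar x|\geq2$, the initial assumption holds almost always.
\end{proof}

Let $x$ be as in Lemma~\ref{lem:self}, and put $m=|\bar x|$. Taking $y=x$ gives
\begin{equation}\label{eq:c}
 c=\sum_{p\in\bar x}\tau(p)+\begin{cases}4&\text{if $x$ has a twin},\\ m(m-1)&\text{otherwise}.\end{cases}
\end{equation}
Summing the second equation in \eqref{eq:self} gives, for typical adjacent pairs and for $y=x$,
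\begin{equation}\label{eq:inner}
 \ip{\alpha_x}{\alpha_y}=\sum_{u\in\bar y}r(u)\bigl(c-\alpha_x(u)\bigr).
\end{equation}
The \emph{type} of $x$ is the list of values of $\tau$ on $\bar x$.

\begin{lemma}\label{lem:types}
Every typical adjacent pair satisfies $\alpha_x=\alpha_y$ in $L^2(\Omega)$. In the triple case, if $\Omega^+$ is not null, then $c\in\{4,6,8,9\}$ and typical vertices meeting $\Omega^+$ have the following types.
\[
\begin{array}{c|cccc}
 c&4&6&8&9\\\hline
 \text{with a twin}&(0,0)&&(2,2)&\\
 \text{without a twin}&(1,1)&(0,0,0)&(1,1,0)&(1,1,1)
\end{array}
\]
\end{lemma}

\begin{proof}
In the uniform case, \eqref{eq:self} and \eqref{eq:inner} give $\ip{\alpha_x}{\alpha_y}=rc(|\bar y|-1)=\|\alpha_y\|^2$. By symmetry this also equals $\|\alpha_x\|^2$, so $\alpha_x=\alpha_y$.

In the triple case, apply \eqref{eq:c} to a vertex through two typical points of one class. A class with $\tau=2$ gives $c=8$. A class with $\tau=1$ gives $c=4$, or $c=8+\tau(z)$ for a third point $z$; here $\tau(z)\neq2$ by the previous sentence. If $\tau=0$ almost everywhere, then $c\in\{4,6\}$. Now \eqref{eq:c} leaves the types in the table and, for $c=8$, the type $(2,0,0)$. In all these types, for $p\in\bar x$,
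\[
 \alpha_x(p)=2\ \text{ if }c=4,\qquad\alpha_x(p)=2+\tau(p)\ \text{ if }c\geq6.
\]

Suppose that $x$ has type $(2,0,0)$, with $\tau(p)=2$, and let $y$ be a typical vertex of type $(2,2)$ through $p$. By \eqref{eq:self}, $\alpha_x=4$ on both points of $y$, so $\ip{\alpha_x}{\alpha_y}=4$. On the other hand, $\alpha_y(p)=4$ and $\alpha_y\leq3$ on the other two points of $x$, so $\ip{\alpha_y}{\alpha_x}>4$. Hence this type does not occur.

Let $x,y$ be typical through $p$, and suppose that $c\neq6$. We claim that $\alpha_x(u)=\alpha_y(u)$ for all $u\in\bar y$. By \eqref{eq:inner} and symmetry, this gives $\alpha_x=\alpha_y$. If $|\bar y|=2$, the claim follows from \eqref{eq:self}. Otherwise $c\in\{8,9\}$, and by the table $\alpha_x(u)\leq3$ for almost all $u$ with $\tau(u)\leq1$. If $\alpha_x$ took values in $\{1,2\}$ on a part of positive measure of a class with $\tau=1$, then a vertex $y'$ through two typical points of that part would satisfy $0<[x,y']\leq7$. So $\alpha_x(u)=3$ at the points $u\in y$ with $\tau(u)=1$, and \eqref{eq:self} proves the claim.

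Finally, let $c=6$. The values of $\alpha_x$ on $y\setminus\{p\}$ are $2,2$ or $3,1$. In the second case, one of these two points is joined to all of $x$ and the other only to $p$, so $\alpha_y=2$ on $x$. In either case, \eqref{eq:inner} gives $\ip{\alpha_x}{\alpha_y}=4=\|\alpha_x\|^2=\|\alpha_y\|^2$.
\end{proof}

\subsection{Components}

By Lemma~\ref{lem:types}, for typical $p\in\Omega^+$ there is $f_p\in H$ with $\alpha_x=f_p$ for almost all $x\ni p$. Moreover, $f_p=f_q$ for almost all joined pairs $(p,q)\in\Omega^2$. The level sets of $p\mapsto f_p$ that have positive measure are the \emph{components} of $\Omega$. There are countably many of them, they cover almost all of $\Omega^+$, and almost every joined pair in $\Omega$ lies inside one of them. For a component $C$, let $X_C$ be the set of vertices meeting $C$, let $\mu_C$ be its measure, and let $\Pi_C$ be the set of points that see $C$. Then $\Pi_C$ differs from $C$ by a null set.

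The next lemma passes from typical points to all points.

\begin{lemma}\label{lem:weights}
Let $C$ be a component. Every point $u$ has an integer \emph{weight} $w(u)$ such that $\alpha_x(u)=w(u)$ for almost all $x\in X_C$. The following hold.
\begin{enumerate}
\item For typical $u\in C$ and typical $y\ni u$, we have $w(u)=\sigma(y,u)+\tau(u)$.
\item The weights of the points of any vertex sum to $0$ or $c$.
\item We have $0<\mu_C<\infty$, and every point $u$ satisfies
\begin{equation}\label{eq:weight}
 w(u)\mu_C=\int_C M(u,q)\,r(q)\,dq\leq r(u)\bigl(1-r(u)\bigr).
\end{equation}
\item The set $\Pi_C=\{u:w(u)>0\}$ is internal and has finite measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the common value of $f_p$ on $C$. A typical $u\in C$ has weight $f(u)$. This is positive, because $f\geq t_q$ for almost all $q\in C$. By \eqref{eq:B} and \eqref{eq:self}, both sides of (i) equal $c-\ip{t_u}{f}/r(u)$. A point that does not see $C$ has weight $0$, by \eqref{eq:trace}.

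Let $u$ be any point that sees $C$. Choose a vertex $y\ni u$ that contains a typical point of $C$, and in which each point other than $u$ is typical in $C$ or does not see $C$. Then $[x,y]=c$ for almost all $x\in X_C$, and all points of $y\setminus\{u\}$ have weights. So $u$ has a weight too. Now (ii) follows from \eqref{eq:basic}.

Integrating \eqref{eq:trace} over $X_C$ gives the equality in \eqref{eq:weight}. The integral is at most $\int_{y\ni u}\sum_{q\in y\setminus\{u\}}r(q)=r(u)(1-r(u))$, and (iii) follows. In particular, $r\geq\mu_C$ on $\Pi_C$. Since $\int_Cr\leq\lambda\mu_C$, the measure of $C$ is finite. By \eqref{eq:weight}, the measure of $N(u)\cap C$ is either $0$ or at least $\mu_C/2$. Replacing $C$ by an internal set, we can therefore define $\Pi_C$ by an internal inequality.
\end{proof}

\begin{lemma}\label{lem:cover}
Every long point lies in $\Pi_C$ for some component $C$ of some closed set. If all points are long, then any two joined points lie in a common set $\Pi_C$.
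\end{lemma}

\begin{proof}
Let $u$ be long, let $\Omega\supseteq N(u)$ be closed, and let $v\in N(u)$ be long. Typical vertices $x\ni u$ and $y\ni v$ satisfy $[x,y]=c>M(u,v)$. So either $M$ has positive integral over $N(u)\times N(v)$, or $v$ sees $N(u)$.

In the first case, some component $C$ of $\Omega$ meets both $N(u)$ and $N(v)$ in positive measure, and then $u,v\in\Pi_C$. In the second case $v\in\Omega^+$, and almost every such $v$ lies in a component that meets $N(u)$ in positive measure. Thus almost all long points of $N(u)$ are covered by countably many sets $\Pi_C$ containing $u$. These long points have positive measure by Assumption~\ref{ass:blocks}(iii), which proves the first statement. If all points are long, then every point that sees $N(u)$ sees one of these sets $\Pi_C$, and so belongs to it.
\end{proof}

\subsection{Planes}

We call $\Pi=\Pi_C$ a \emph{plane} if $w$ is constant on $\Pi$ and almost no vertex of $X_C$ has a twin. By Lemma~\ref{lem:weights}, every vertex then meets $\Pi$ in $0$ or $m=c/w$ points, and $w=m-1+\tau$ with $\tau\in\{0,1\}$. So $c=m^2$ or $c=m(m-1)$, and $c$ determines $m$ and $\tau$. Since $c\geq3$, we have $m\geq3$ when $\tau=0$.

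\begin{proposition}\label{prop:planes}
Suppose that $\Pi_C$ is a plane for every component $C$ of every closed set, and let $\Pi$ be a plane. Then the vertices meeting $\Pi$ cut out on $\Pi$ a Steiner system $S(2,m,v)$ if $c=m^2$, and a transversal design with $m$ groups if $c=m(m-1)$. A point outside $\Pi$ lies in at most one of these vertices. Consequently, they induce the block graph of the design, and this subgraph is geodetically closed.
\end{proposition}

\begin{proof}
\emph{Step 1.} We color $\Pi$ so that, for every $u\in\Pi$ and almost every $p\in\Pi$,
\begin{equation}\label{eq:color}
 M(u,p)=\begin{cases}1&\text{if $u$ and $p$ have different colors},\\0&\text{otherwise}.\end{cases}
\end{equation}
We use that $\sum_{p\in x\cap\Pi}M(u,p)=m-1+\tau$ for almost every vertex $x$ meeting $\Pi$. If $m\geq3$, then no vertex meeting $\Pi$ has a twin, so $M\leq1$ on $\Pi^2$.

If $\tau=1$, give each point its own color. For $m\geq3$, \eqref{eq:color} is immediate. For $m=2$, we have $M\leq1$ almost everywhere on $\Pi^2$, and hence $M=1$ almost everywhere. Then $M(u,p)+M(u,p')=2$ for almost all $(p,p')\in\Pi^2$, which gives \eqref{eq:color}.

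If $\tau=0$, put $Z_u=\Pi\setminus N(u)$. Almost every vertex meeting $\Pi$ has exactly one point in $Z_u$. Hence $\int_{Z_u}r=\mu_C$, and $M=0$ almost everywhere on $Z_u^2$. It follows that $Z_p=Z_u$ up to a null set for almost all $p\in Z_u$. So any two of these sets are equal or disjoint, up to null sets. For a typical vertex $x$ we have $\alpha_x=m-1$ almost everywhere on $\Pi$, so the $m$ sets $Z_u$ with $u\in x\cap\Pi$ partition $\Pi$. Coloring $u$ by $Z_u$ uses $m$ colors and gives \eqref{eq:color}.

If a plane $\Pi'$ meets $\Pi$ in positive measure, then by \eqref{eq:color} it contains all points of $\Pi$ outside one color class, and hence that class as well. By symmetry, distinct planes meet in a null set.

\emph{Step 2.} We show that \eqref{eq:color} holds for all pairs of distinct points of $\Pi$. Call $u\in\Pi$ \emph{good} if almost every vertex through $u$ has $m$ different colors. Almost every point is good. Let $u\neq v$ be good, and let $\delta$ be $1$ if their colors differ and $0$ otherwise. Take typical vertices $x\ni u$ and $y\ni v$. The pairs of points of $\Pi$ other than $(u,v)$ contribute $c-\delta>0$ to $[x,y]$. Therefore
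\[
 M(u,v)+\eta(x,y)=\delta,
\]
where $\eta(x,y)$ is the contribution of the pairs with a point outside $\Pi$. So good points of the same color are not joined. For any $u\in\Pi$, the other points of $\Pi$ in a typical vertex through $u$ are good and differ from $u$ in color. Hence all points are good.

Suppose that $\delta=1$ and $M(u,v)=0$, so that $\eta(x,y)=1$ for typical $x,y$. Put $S_u=N(u)\setminus\Pi$. The set $S_u\cap S_v$ is null, since otherwise we could choose both $x$ and $y$ to meet it and get $\eta\geq2$. Also, points outside $\Pi$ do not see $\Pi$. So the pair counted by $\eta(x,y)$ lies in $S_u\times S_v$, and $M$ has positive integral over this set. Some plane $\Pi'\neq\Pi$ therefore meets both $S_u$ and $S_v$ in positive measure, and thus contains $u$ and $v$. There are at least three colors on $\Pi'$, so by \eqref{eq:color} the set $N(u)\cap N(v)\cap\Pi'$ has positive measure. Almost all of it lies in $S_u\cap S_v$, a contradiction. We have obtained the asserted design.

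\emph{Step 3.} Suppose that two vertices $x,x'$ meeting $\Pi$ share a point outside $\Pi$, and take $u\in x'\cap\Pi$. Then $u\notin x$ and $\alpha_x(u)\geq w+1$. A vertex $y\ni u$ disjoint from $x$ has $[x,y]\geq mw+1>c$, which is impossible. So the vertices meeting $\Pi$ induce the block graph. In this graph any two non-adjacent vertices already have $c$ common neighbors, so it is geodetically closed.
\end{proof}

We say that a vertex \emph{belongs} to a plane if it meets the plane.

\begin{proposition}\label{prop:global}
Suppose, in addition, that all points are long. Then any two vertices at distance two belong to a common plane. If $c=4$, then $\G$ is a Johnson graph $J(v,d)$, where $d$ is the number of points in a vertex.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover}, any two points of a vertex $x$ lie in a plane. All vertices through either point belong to that plane, which proves the first statement.

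Let $c=4$, so that each plane induces a graph $T(v)$. The common neighbors of two vertices at distance two then induce a $4$-cycle. The neighborhood of $x$ is the disjoint union of one clique for each point of $x$, and any two of these cliques are joined by a perfect matching. Let $y,y',y''$ be a path through three different cliques. The vertex $y'$ does not belong to the plane of $x,y,y''$, which is geodetically closed, so $y$ and $y''$ are adjacent. Thus the neighborhood of $x$ is a grid with $|x|\leq\lambda$ rows. It is not square, and Theorem~\ref{thm:BB} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $\lambda=3$.

\subsection{Reduction to a block system}

The end of the next proof is related to the analysis of locally cocktail party graphs in \cite{YangDing}.

\begin{proposition}\label{prop:dominant}
If some line has length $1$, then $\G$ is a double clique or the $2$-clique extension of a grid.
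\end{proposition}

\begin{proof}
Write $d(x,L)$ for the number of neighbors of $x$ on $L$. Let $r(L)=1$, let $y\in L$ be adjacent to $x\notin L$, and let $K$ be a long line through $x$. Since the lengths at a vertex sum to $1$, the lines $K$ and $L$ are disjoint. The vertex $y$ has $o(k)$ neighbors outside $K\cup L$, and each of them has at most $c$ neighbors on $K$. Counting common neighbors gives
\begin{equation}\label{eq:two}
 c=d(y,K)+d(x',L)\quad\text{for almost all }x'\in K.
\end{equation}

Suppose that $r(K)<1$. Every vertex of $K$ is on a second line of length at least $(1-r(K))/2$. If $y$ has three neighbors $x_1,x_2,x_3$ on $K$, let $\mathcal L$ consist of $L$, $K$ and such second lines through the $x_i$. The matrix $R=R_{\mathcal L}$ satisfies
\[
 R_{yy}=2,\qquad R_{yx_i}=1,\qquad R_{x_ix_i}\leq1,\qquad R_{x_ix_j}\leq0\quad(i\neq j).
\]
Its quadratic form at $x_1+x_2+x_3-y$ is at most $-1$, contrary to Lemma~\ref{lem:lines}. So $d(y,K)\leq2$, and by \eqref{eq:two} almost every vertex of $K$ has a neighbor on $L$. The same argument applies to the second line through each such vertex. Hence at least $\varepsilon k^2$ edges leave $L$, for some real $\varepsilon>0$. But their number is $|L|(k+1-|L|)=o(k^2)$. This contradiction shows that $r(K)=1$.

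We need one observation. Let $B$ be the graph of the edges between two or three lines of length $1$, and suppose that $B$ is bipartite. For $(a,b)=(3,3)$ or $(4,2)$, no vertex of $B$ has $a$ neighbors of valency at least $b$. Otherwise, take these $a$ edges and $b-1$ further edges at each neighbor. They form a graph on at most ten vertices, whose center starts $a$ closed walks of length two and at least $5a$ closed walks of length four. So the subgraph of $B$ induced on these vertices has an eigenvalue at most $-\sqrt5$. This contradicts Lemma~\ref{lem:lines}, since $2I+A(B)$ is a principal submatrix of $R_{\mathcal L}$ when $\mathcal L$ is the set of these lines.

Let $B$ be the graph between $K$ and $L$. By \eqref{eq:two}, its symmetric version and an edge count, almost all vertices of $B$ have the same valency $d$, and every non-isolated vertex has valency $c-d$. The observation gives $c-d\leq2$. Hence $d>0$, so $d=c-d=2$ and $c=4$. An isolated vertex of $B$ would have exactly two common neighbors with a typical vertex of the other line. So $B$ is $2$-regular and $|K|=|L|$.

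By connectedness, the lines of order $|L|$ partition the vertex set, and two of them are joined by no edges or by a $2$-regular graph. The observation with $(a,b)=(4,2)$ shows that two lines joined to a third are joined to each other. So all these lines are pairwise joined. If there are two, then $\G$ is a double clique.

Suppose that there are at least three. Two non-adjacent vertices have four common neighbors on their own two lines. Hence every path $y,x,z$ through three different lines closes to a triangle. Fix $x\in K$, let $Y$ be its pair of neighbors on $L$, and let $\{x,x'\}$ be the neighbors on $K$ of one vertex of $Y$. Let $Z$ be the pair of neighbors of $x$ on any third line. Then $Z$ is completely joined to $Y$, hence to $\{x,x'\}$, and so $\{x,x'\}$ is completely joined to $Y$. Thus $x$ and $x'$ have the same closed neighborhood. After identifying all such pairs, the lines are pairwise joined by perfect matchings, and paths through three lines still close. The resulting graph is a grid.
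\end{proof}

\begin{lemma}\label{lem:triple}
If no line has length $1$, then the triple case of Assumption~\ref{ass:blocks} holds.
\end{lemma}

\begin{proof}
Every vertex is on at least two long lines. Let $R=R_{\mathcal L}$, where $\mathcal L$ is the set of all lines. A vertex on three lines has diagonal entry $0$, so its row in $R$ vanishes. It therefore shares exactly one line with each neighbor. The other vertices have diagonal entry $1$. By Lemma~\ref{lem:lines}(iii), the relation $R_{xy}\neq0$ is an equivalence relation on them, and within a class $R_{xy}=\pm1$ and $R_{xz}=R_{xy}R_{yz}$.

If $R_{xy}=-1$, then $x$ and $y$ are on the same two lines. A third vertex of their class would share two lines with one of them and no line with the other. So the class is $\{x,y\}$, and these vertices will be twins. Every other class is a clique, possibly a single vertex, in which no two vertices share a line. Take as points all lines and all classes of this second kind.
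\end{proof}

We assume from now on that no line has length $1$. By Lemma~\ref{lem:cover} a component exists, so $c\in\{4,6,8,9\}$ by Lemma~\ref{lem:types}. Let $C$ be any component, and put $\Pi=\Pi_C$. In the table of Lemma~\ref{lem:types}, a type is determined by $c$ and any one of its entries. For typical $x\in X_C$, almost every point of $C$ is joined to a point of $\bar x$. So almost all vertices of $X_C$ have the same type, which we call the \emph{type of $C$}.

\subsection{The case \texorpdfstring{$c\in\{6,8,9\}$}{c=6,8,9}}

\begin{proposition}\label{prop:689}
If $c\in\{6,8,9\}$, then $\G$ is as in Theorem~\ref{thm:main}\textup{(ii)}, \textup{(iii)} or \textup{(iv)}.
\end{proposition}

\begin{proof}
Suppose first that a component $C$ has type $(2,2)$. Its typical points have weight $4$, so $M=2$ almost everywhere on $\Pi^2$. Every $u\in\Pi$ lies in a vertex with a typical point of $C$, and we may choose this vertex so that its third point, if any, is typical or has weight $0$. So $w(u)=4$ by Lemma~\ref{lem:weights}(ii), and hence $M(u,p)=2$ for almost all $p\in\Pi$. For distinct $u,v\in\Pi$, typical vertices $\{u,p\}$ and $\{v,q\}$ give $M(u,v)+6=8$. Thus the vertices meeting $\Pi$ are exactly the pairs of points of $\Pi$, each taken twice. By connectedness, $\G$ is the $2$-clique extension of $T(v)$.

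Otherwise, typical vertices of every component $C$ have all three points in $C$. Equality then holds in \eqref{eq:weight} for typical $u\in C$. Two points of such a vertex with the same weight have the same value of $r$, because their two values sum to less than $1$. Solving the equations gives
\[
\begin{array}{c|ccc}
 c&\text{weights}&\text{values of }r&\mu_C\\\hline
 6&2,2,2&1/3,\ 1/3,\ 1/3&1/9\\
 8&3,3,2&2/5,\ 2/5,\ 1/5&2/25\\
 9&3,3,3&1/3,\ 1/3,\ 1/3&2/27
\end{array}
\]
By \eqref{eq:weight}, every point has weight at most $1/(4\mu_C)$. So all weights are at most $2$ if $c=6$, and at most $3$ if $c\in\{8,9\}$. By Lemma~\ref{lem:weights}(ii), every vertex meeting $\Pi$ consists of three points of $\Pi$, with the weights in the table. By connectedness, this describes all vertices.

If $c\in\{6,9\}$, then every $\Pi_C$ is a plane, and Proposition~\ref{prop:planes} finishes the proof. Let $c=8$. No two points of weight $2$ are joined. So if $x,y$ are at distance two, the other eight pairs in $x\times y$ are all joined. Every point of $y$ is then joined to a point of $x$, and it follows that $\G$ has diameter two. Any two points lie in disjoint vertices, so they are joined unless both have weight $2$. Hence the points of weight $2$ are the one-factors of a one-factorization of the complete graph on the points of weight $3$, and $\G$ is its one-factorization graph.
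\end{proof}

\subsection{The case \texorpdfstring{$c=4$}{c=4}}

Here typical points of a component have weight $2$. As at the start of the preceding proof, every point of $\Pi$ has weight $2$. So each vertex meets $\Pi$ in $0$ or $2$ points.

\begin{proposition}\label{prop:4twin}
If $c=4$ and some component has type $(0,0)$, then $\G$ is a bordered grid or the $2$-clique extension of a grid.
\end{proposition}

\begin{proof}
Let $\{p_0,q_0\}$ be a typical vertex meeting $\Pi$. Almost everywhere on $\Pi$, the functions $t_{p_0},t_{q_0}$ take values in $\{0,2\}$ and sum to $2$. Put $P=\{t_{q_0}=2\}$ and $Q=\{t_{p_0}=2\}$. For typical $q\in Q$, the vertex $\{p_0,q\}$ gives $t_q=t_{q_0}$, and similarly $t_p=t_{p_0}$ for typical $p\in P$. So $M=2$ almost everywhere on $P\times Q$, and $M=0$ almost everywhere on $P^2\cup Q^2$.

Every $u\in\Pi$ satisfies $M(u,p)+M(u,q)=2$ for almost all $(p,q)\in P\times Q$. So this pair of values is almost always $(0,2)$, almost always $(2,0)$, or almost always $(1,1)$. Changing $P$ and $Q$ by null sets, we may assume that they consist of the points of the first and second kind. Let $U$ be the null set of points of the third kind. These three sets are internal.

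Let $p\in P$. A typical vertex through $p$ is a pair $x=\{p,q\}$ with $q\in Q$, so $N(p)\setminus\Pi$ is null. Let $u\neq p$ be in $\Pi$, and let $y$ be a typical vertex through $u$. Points outside $\Pi$ contribute nothing to $[x,y]$. The pairs other than $(p,u)$ contribute $4$, $2$ or $3$ according as $u$ is in $P$, $Q$ or $U$. Hence $M(p,u)$ is $0$, $2$ or $1$, respectively. The same holds with $P$ and $Q$ interchanged. If $U$ is empty, then $\G$ is the $2$-clique extension of a grid, by connectedness.

Let $u\in U$. For $p\in P$ and $q\in Q$, the numbers $r(p)$ and $r(q)$ are twice the measures of $Q$ and $P$, and they sum to $1$. So $r(u)\geq1/2$. Since $u$ is joined to both $p$ and $q$, all three values equal $1/2$. Thus, for each $p\in P\cup Q$, the vertex $\{u,p,z_p\}$ has $r(z_p)=0$.

Suppose that $u'\neq u$ is also in $U$, with vertices $\{u',p,z'_p\}$. Take typical $p,p'\in P$ and $q\in Q$. For the vertices $\{u,p,z_p\}$ and $\{u',q,z'_q\}$, the pairs $(u,q)$, $(p,u')$ and $(p,q)$ already contribute $4$. So $M(u,u')=M(z_p,u')=0$, and by symmetry $M(z'_{p'},u)=0$. Since $z_p$ and $z'_{p'}$ are not long, we obtain
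\[
 [\{u,p,z_p\},\{u',p',z'_{p'}\}]=M(u,p')+M(p,u')=2,
\]
a contradiction. Therefore $U=\{u\}$, and $N(p)\setminus\Pi=\{z_p\}$ for all $p\in P\cup Q$.

A second vertex $y$ through $z_p$ cannot meet $\Pi$, for it would then contain $u$. So it would satisfy $[x,y]=1$ for a typical vertex $x\ni p$. Hence each $z_p$ lies in one vertex only, and by connectedness every vertex meets $\Pi$. The valency of $\{u,p,z_p\}$ is $|P|+3|Q|-1$ for $p\in P$ and $3|P|+|Q|-1$ for $p\in Q$. So $|P|=|Q|$, and $\G$ is a bordered grid.
\end{proof}

\begin{proposition}\label{prop:4plane}
If $c=4$ and every component has type $(1,1)$, then $\G$ is $T(v)$ or $J(v,3)$.
\end{proposition}

\begin{proof}
Every $\Pi_C$ is a plane. If all points are long, Proposition~\ref{prop:global} gives $\G=J(v,3)$. Otherwise, let $\{u,u',z\}$ be a vertex with $r(z)=0$. By Lemma~\ref{lem:cover}, $u$ lies in a plane $\Pi$. By Proposition~\ref{prop:planes}, each point of $\Pi$ is in $|\Pi|-1$ vertices. By regularity, the third points of the vertices meeting $\Pi$ all lie in equally many vertices, so none of them is long. If this number is one, then $\G=T(|\Pi|)$.

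If not, let $x=\{z,a,b\}$ be a second vertex through $z$. It misses $\Pi$, and $a,b$ are long, so $\alpha_x(u)=1$. For a typical vertex $y=\{u,p,z'\}$ with $p\in\Pi$, we have $\alpha_x(p)=0$ and $M(z,z')=0$. Also $M(a,z'),M(b,z')\leq1$, because twins contain only long points. So $1\leq[x,y]\leq3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lmin(\G)\geq-3$ and let $k$ be large. By Theorem~\ref{thm:KGYY}, either $c\leq18$ or the complement of $\G$ has valency one or two. Valency one gives $K_{2,\ldots,2}$. For valency two, non-adjacent vertices have $k$ common neighbors if they lie on a triangle of the complement, and $k-1$ otherwise. This gives (i).

If there were graphs of unbounded valency with $3\leq c\leq18$ outside the list, we could choose a sequence of them with the same $c$. Propositions~\ref{prop:dominant}, \ref{prop:689}, \ref{prop:4twin} and~\ref{prop:4plane} would show that their ultraproduct is in the list, a contradiction.

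Conversely, the graphs in (i) have complements of valency at most two, so their smallest eigenvalue is at least $-3$. Each graph in (ii)--(v) is the block graph of a system of triples and twin pairs satisfying Assumption~\ref{ass:blocks}(ii). For $J(v,3)$ the points are the $2$-subsets, and for $T(v)$ each pair receives a new third point. For a double clique, a vertex consists of its clique and its two edges to the other clique. Represent a triple by $\mathbf e_p+\mathbf e_q+\mathbf e_z$, and two twins by $\mathbf e_p+\mathbf e_q\pm\mathbf e_{pq}$, where all the vectors $\mathbf e$ are orthonormal. The Gram matrix is $A(\G)+3I$, so $\lmin(\G)\geq-3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:amply}}\label{sec:amply}

Now $\lambda$ is arbitrary, and $\G$ is an ultraproduct of amply regular graphs in which adjacent vertices have $a$ common neighbors.

\begin{lemma}\label{lem:uniform}
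With the long lines as points, the uniform case of Assumption~\ref{ass:blocks} holds. Moreover, $\Pi_C$ is a plane for every component $C$.
\end{lemma}

\begin{proof}
Put $r=\lim a_i/k_i$. By Lemma~\ref{lem:lines}, the lengths of the lines through any edge sum to $r$. A typical edge of a long line is on no other line. So every long line has length $r$, the long lines form an internal set, and every edge is on exactly one of them. Each vertex is on $1/r\leq\lambda$ long lines, and $1/r\geq2$ because $\G$ is connected and not complete. This proves the first statement.

Let $C$ be a component. There are no twins, so $\tau\leq1$. By \eqref{eq:c}, a typical vertex of $X_C$ has $m$ points in $C$, where $m$ is the unique integer with $m\geq2$ and $m(m-1)\leq c\leq m^2$. For typical $u\in C$, \eqref{eq:weight} gives $w(u)\mu_C=(m-1)r^2$. So typical points all have the same weight, namely $w=c/m$.

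Let $u\in\Pi_C$ be arbitrary. If a typical vertex through $u$ has $j$ further points in $\Pi_C$, then $w(u)=(m-j)w$. In particular, $j$ does not depend on the vertex. Now \eqref{eq:weight} gives $w(u)\mu_C=jr^2$, so $w(u)=jw/(m-1)$. Hence $j=m-1$ and $w(u)=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amply}]
If $n-k-1$ is bounded and $k$ is large, then the graph has diameter two and is strongly regular. Its complement is strongly regular, of bounded valency and large order, and is therefore a disjoint union of cliques. So the graph is complete multipartite. By Theorem~\ref{thm:KGYY}, we may now fix $c$ and pass to an ultraproduct of counterexamples.

By Lemmas~\ref{lem:cover} and~\ref{lem:uniform}, planes exist and Propositions~\ref{prop:planes} and~\ref{prop:global} apply. In particular, $c\in\{m^2,m(m-1)\}$ with $2\leq m\leq1/r\leq\lambda$. If $c=m(m-1)$, these propositions give (ii). If $c=4$, they show that $\G$ is a Johnson graph.

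Let $c=m^2$ with $m\geq3$. If $m=1/r$, then the vertices of a plane are closed under adjacency, so $\G$ is a Steiner graph. Suppose that $m<1/r$. Let $p$ be a long line at distance one from a vertex $x$, so that $\alpha_x(p)>0$. By Lemma~\ref{lem:cover}, some plane contains $p$ and a point of $x$, and Proposition~\ref{prop:planes} gives $\alpha_x(p)=m$. Thus exactly $m$ long lines through $x$ meet $p$. If $y$ is at distance two from $x$, then \eqref{eq:basic} shows that exactly $c/m=m$ long lines through $y$ are at distance one from $x$. By Theorem~\ref{thm:RCS} with $q=m-1$, the graph $\G$ is a Grassmann graph over $\mathbb F_{m-1}$.
\end{proof}

\end{document}
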